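\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newenvironment{pf}{\unskip{\bf Proof:}}{\unskip{\hfill $\Box$}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\a{\alpha}\def\b{\beta}\def\d{\delta}\def\e{\epsilon}\def\Lam{\Lambda}

\title{{\bf Straightening a Carpenter's Rule\\ in Polynomial Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every simple open chain in the plane can be straightened, and every simple polygon convexified, by a planar motion that preserves link lengths and simplicity. We study the cost of finding such a motion for a chain with $n$ vertices and $B$-bit coordinates. The usual kinds of moves turn out to be exponentially inefficient. If only $c$ joints may turn at once, there are chains of $O(c)$ links that need $2^{\Omega(B)}$ moves. If all joints may turn, with angles that are polynomials of bounded degree in time, there are chains of $13$ links that need $2^{\Omega(B)}$ moves. Nevertheless, we give a deterministic algorithm that straightens or convexifies any chain in time polynomial in $n$ and $B$, using moves of degree $O(B+\log n)$. It rests on the fact that the angular velocities of a pseudo-triangulation mechanism form the stationary flow of a Markov chain.
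\end{abstract}

\section{Introduction}
A {\em chain\/} is a polygonal path or cycle whose edges, the {\em links}, have fixed lengths and turn freely at their common vertices, the {\em joints}. It is {\em simple\/} if it does not touch or cross itself. All our chains lie in the plane, and a {\em motion\/} must keep them planar and simple. The {\em carpenter's rule problem\/} asks for a motion that {\em straightens\/} a given open chain or {\em convexifies\/} a given closed one.

Biedl et al.~\cite{BDD} showed that $O(n)$ elementary moves suffice when a planar chain is allowed to leave its plane. They recorded the planar problem as open, noted that no nontrivial lower bounds were known, and asked how few joints need turn at a time. Soon afterwards a planar motion was proved always to exist~\cite{CDR,St}. To our knowledge, it has remained open whether one can be found in polynomial time.

We settle this question. First we show that the number of elementary moves is not bounded by any function of $n$, and can be exponential in the size of the input. The same holds for moves that interpolate the angles linearly, or by polynomials of any fixed degree (Section~\ref{sec:lower}). We then give a polynomial-time algorithm for closed chains (Section~\ref{sec:closed}) and deduce one for open chains (Section~\ref{sec:open}). Section~\ref{sec:problems} lists some remaining questions.

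\subsection{Background}
Connelly, Demaine, and Rote~\cite{CDR} proved that there is always an {\em expansive\/} motion, one in which no distance decreases. Their motion solves a differential equation defined by a convex program. Streinu~\cite{St} braced the chain with extra bars to form a pseudo-triangulation mechanism, which expands with one degree of freedom until two bars align. With bars taken from shortest paths, $O(n^3)$ such mechanisms suffice. Each follows an algebraic curve whose degree may be exponential in $n$, so this count does not bound the time needed to compute the motion. Cantarella, Demaine, Iben, and O'Brien~\cite{CDIO} descend the gradient of a repulsive energy and output an explicit piecewise-linear path in angle space. Their bound is polynomial in $n$ and in the ratio of the largest to the smallest distance in the input, and so is exponential in the number of bits. See~\cite{DO} for a comparison of the three methods.

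We use Streinu's mechanisms and her idea of counting the bends of shortest paths. What is new is a proof that these mechanisms can be followed in polynomially many steps, however close to degenerate they are. The Markov chain behind this proof is related to the directed equilibrium systems of Haas et al.~\cite{Haas}. We exploit the stability of stationary distributions under small relative changes, which is known from~\cite{OC}. Our lower bounds use a quantitative form of a rule of Connelly et al.~\cite{shapes} for bars that are forced to stay together.

\subsection{Measuring Complexity}
The input is a simple chain with $n\ge4$ vertices, whose coordinates are integers of absolute value at most $2^B$. We write $L=B+\log n$ and count bit operations.

A {\em $c$-joint move\/} is a motion during which all but at most $c$ joint angles are constant. The moves of~\cite{BDD} are of this kind, with $c\le 4$ in their algorithms.

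A {\em move of degree $D$} is a motion during which the direction angle $\theta_i(t)$ of each link is a polynomial of degree at most $D$ in $t\in[0,1]$. The vertices are the partial sums of the vectors $\ell_i(\cos\theta_i,\sin\theta_i)$, so the link lengths $\ell_i$ are preserved exactly. In a closed chain one vertex is designated the {\em hinge}. The directions of its two links are not prescribed. Instead it is placed at the correct distances from its neighbors, on a fixed side of the line through them. The polynomials we output have rational coefficients, except that the first move interpolates linearly from the exact input directions.

\section{Chains That Need Many Moves}\label{sec:lower}
We construct a chain that pins parts of itself together, to within $O(\e)$, until it has moved a distance independent of $\e$.

\subsection{A Trapped Link}
Call a link $ab$ a {\em trap\/} if the two adjacent links leave it on the same side, each at an angle of at most $60^\circ$ with it. These two angles are its {\em wedges}.

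\begin{lemma}\label{lem:trap}
Let $ab$ be a trap of length $\ell\ge4$. Let $a'$ and $b'$ lie in the wedges at $a$ and $b$, with $|aa'|,|bb'|\le\frac12$. If $|a'b'|\ge\ell-\lambda$, where $0\le\lambda\le\ell$, then $|aa'|,|bb'|\le4\lambda$.
\end{lemma}
\begin{pf}
Let $s\le1$ be the total length of the projections of $aa'$ and $bb'$ onto $ab$. The heights of $a'$ and $b'$ over $ab$ lie in $[0,\sqrt3s]$. Hence
\[
\ell^2-2\ell\lambda\le|a'b'|^2\le(\ell-s)^2+3s^2\le\ell^2-\ell s .
\]
So $s\le2\lambda$, and each of $|aa'|$ and $|bb'|$ is at most $2s$.
\end{pf}

Let $Z=(u_0,\ldots,u_{13})$ be given by $u_{13-i}=-u_i$ and
\[
\begin{array}{ccccccc}
u_0&u_1&u_2&u_3&u_4&u_5&u_6\\
(4,-2)&(-4,-2)&(8,3)&(-7,3)&(-3,1)&(-4,2)&(4,2).
\end{array}
\]
Its three middle links form a letter Z. Each tail winds around the letter, and the end links $u_0u_1$ and $u_{12}u_{13}$ coincide with its two bars $u_8u_7$ and $u_6u_5$. The links $u_2u_3$, $u_5u_6$, $u_7u_8$, and $u_{10}u_{11}$ are traps, with wedges of at most $45^\circ$.

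For small $\e>0$, displace $u_0$ by $(-3\e,\e)$ and $u_1$ by $(3\e,\e)$, and displace $u_{13}$ and $u_{12}$ symmetrically. The result $Z_\e$ is simple, and each end link has its endpoints in the wedges of a bar.

Fix a small absolute constant $\kappa>0$. We view motions with $u_6u_7$ held still, and say that a configuration is {\em near $Z$} if each vertex is within $\kappa$ of its position in $Z$. Near $Z$ the traps remain traps, and no vertex can leave a wedge without touching a link. A straight configuration is not near $Z$. It therefore suffices to count the moves made before some vertex first reaches distance $\kappa$.

\subsection{Few Joints at a Time}
Take $k\ge c+1$ disjoint copies of $Z_\e$, called {\em layers}, running side by side within distance $\e/100$ of it. Join consecutive layers at a shared endpoint, alternately near $u_{13}$ and near $u_0$. This gives a simple open chain of $13k$ links. If $k$ is even, we may close it by a link of length $O(\e)$ that passes just beyond the other copies of $u_0$. For $\e=2^{-b}$ all this can be done, after scaling, with integer coordinates of $b+O(\log k)$ bits. Hold $u_6u_7$ still in the first layer.

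While the chain is near $Z$, all copies of each $u_i$ stay within $O(\e)$ of one another. For $i\ne4,9$ this follows from Lemma~\ref{lem:trap}, applied to the outermost copy of each trap. It then follows for $u_4$, which is determined by its distances to $u_3$ and $u_5$ and is not collinear with them. The vertex $u_9$ is symmetric.

Now consider a $c$-joint move made near $Z$. Some layer has none of its twelve interior joints turning, so it moves rigidly. Its copy of $u_6u_7$ stays within $O(\e)$ of the fixed copy, so this layer moves by $O(\e)$. Then every vertex moves by $O(\e)$, and $\Omega(1/\e)$ moves are needed. This proves:

\begin{theorem}\label{thm:joints}
For each fixed $c$ and all large $B$, there are open chains of $13(c+1)$ links, and closed chains of $O(c)$ links, with $B$-bit coordinates, whose straightening or convexification requires $\Omega(2^B)$ $c$-joint moves.
\end{theorem}

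\subsection{Moves of Bounded Degree}
When all joints may turn together, a single layer is enough.

\begin{theorem}\label{thm:degree}
For each fixed $D$ and all large $B$, there is an open chain of $13$ links with $B$-bit coordinates whose straightening requires $2^{\Omega(B)}$ moves of degree $D$.
\end{theorem}
\begin{pf}
Take $Z_\e$. Near $Z$, Lemma~\ref{lem:trap} gives $|u_1u_7|=O(\e)$. In $Z$ the six links from $u_1$ to $u_7$ are
\[
(12,5),\quad(-15,0),\quad(4,-2),\quad(-1,1),\quad(8,0),\quad(-8,-4).
\]
No proper nonempty subset sums to zero. Indeed, we may assume the subset contains the first vector. The second coordinates then force it to contain the third, fourth, and sixth, and the first coordinates force the other two. The property persists in a neighborhood of $Z$.

During a move these links are $\ell_je^{i\phi_j(t)}$, where the $\phi_j$ are polynomials of degree at most $D$ and $\phi_6$ is constant. Put
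\[
E=\int_0^1\Big|\sum_{j=1}^6\ell_je^{i\phi_j(t)}\Big|^2dt .
\]
This is a real-analytic function of the lengths and the coefficients. For moves near $Z$ its arguments lie in a compact set independent of $\e$, and $E=O(\e^2)$.

Suppose $E=0$ at a point of a small neighborhood of that set. Exponentials of polynomials, no two of which differ by a constant, are linearly independent. Since no proper subset of the links sums to zero, every $\phi_j$ must be constant.

The \L ojasiewicz inequality~\cite{BM} states that on a compact set an analytic function is at least, in absolute value, a constant times a fixed power of the distance to its zero set. Hence each $\phi_j$ varies by $O(\e^\gamma)$ during the move, where $0<\gamma\le1$ depends only on $D$. The same holds for the links from $u_6$ to $u_{12}$, and the end links follow their traps. So $\Omega(\e^{-\gamma})$ moves are needed.
\end{pf}

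In particular, no algorithm whose output is piecewise linear in the angles can run in polynomial time.

\section{Convexifying a Simple Polygon in the Plane}\label{sec:closed}
We now describe the {\em Circulation Algorithm}. It first produces a {\em sketch\/} of the motion: a sequence of exact expansive motions of a working polygon $Q$, separated by tiny {\em jumps\/} that need not preserve link lengths. The jumps round coordinates and step over degenerate positions. We never compare the sketch with an ideal trajectory, so the errors are added but not amplified. They are removed at the end.

Let $P$ be the input polygon, and let $\Lam$ be the least power of two that is at least $100n^22^B$. The {\em clearance\/} of a plane graph is the least distance from a vertex to an edge not incident to it. The polygon $P$ has perimeter at most $\Lam/2$ and clearance at least $2/\Lam$. With $K$ a large absolute integer, put
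\[
\eta=\Lam^{-K},\qquad\rho_j=\eta\Lam^{-4j},\qquad\d_j=\rho_j\Lam^{-6}.
\]

The algorithm runs in phases $j=0,1,2,\ldots$. A vertex of $Q$ that has been straightened is {\em frozen\/}: from then on it is carried along at a fixed ratio inside an edge. The other vertices are {\em active}, and the steps below operate on the polygon they form. The {\em size\/} of a jump is the largest displacement of a vertex. We maintain two conditions.
\begin{enumerate}
\item[H1:] Between jumps, $Q$ moves expansively with constant link lengths. The sizes of all jumps sum to at most $\eta$.
\item[H2:] At the start of phase $j$, every triangle of active vertices has all its heights at least $\rho_j\Lam^{-3}$.
\end{enumerate}
By H1, the link lengths stay within $2\eta$ of their true values, and no distance between two points of $Q$ ever drops by more than $2\eta$. So $Q$ is always simple, with perimeter at most $\Lam$ and clearance at least $1/\Lam$.

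After an initial step S0, each phase performs steps S1--S3. The algorithm stops when $Q$ is convex at the start of a phase.

\subsection{S0}
Set $Q=P$ and establish H2 by a jump of size at most $\rho_0/16$. Lemma~\ref{lem:generic} in the Appendix shows how.

\subsection{S1}
This step braces $Q$. Consider a plane straight-line graph obtained by adding edges between vertices of $Q$, with no angle equal to $\pi$. Call an angle of a face a {\em corner\/} if it is less than $\pi$. The graph is a {\em frame\/} if every vertex has a reflex angle, every bounded face has three corners, and the unbounded face has one. This is a pseudo-triangulation mechanism in the sense of~\cite{St}.

We use two standard facts.
\begin{enumerate}
\item In a polygonal region, each homotopy class of paths contains exactly one locally shortest path, and it is the shortest path in the class~\cite{HS}.
\item Let a simple polygon in general position have $k$ convex vertices. Triangulate an abstract $k$-gon on these vertices, and draw each side and diagonal as a shortest path in the polygon. This yields $k-2$ faces with three corners each. The sides of each face are subpaths of the three paths of its triangle, and every reflex vertex keeps a reflex angle~\cite{geo,RSS}.
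\end{enumerate}

At the start, and after each freezing, choose a convex vertex $q$ and a reflex vertex $r$ of $Q$. The following paths are the {\em strings}. For every other convex vertex $s$, take the shortest path from $q$ to $s$ inside $Q$. For every reflex vertex $s$, take the shortest path from $r$ to $s$ in the closed exterior of $Q$ that is homotopic to the counterclockwise boundary arc. For $s=r$ this arc is the whole boundary. Let $G$ be the union of $Q$ and the strings.

\begin{lemma}\label{lem:frame}
$G$ is a frame, computable in polynomial time. Each of its reflex angles lies between consecutive edges of $Q$ or of a string. Each string has at most $3n$ vertices.
\end{lemma}
\begin{pf}
The second fact applies directly to the interior. The regions between $Q$ and its convex hull are its pockets. Each is a simple polygon whose convex vertices are the two ends of its lid and the reflex vertices of $Q$ between them. Let $r$ lie in the pocket with lid $ab$, where $a,r,b$ are in counterclockwise order along $Q$.

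If $s$ lies between $r$ and $b$, its string stays in this pocket. Any other exterior string runs from $r$ to $b$ in this pocket, along the hull to the first end of the lid of the pocket of $s$, and then to $s$ in that pocket. This path is locally shortest at the hull vertices, so it is the string by the first fact. The bound of $3n$ follows.

In every pocket but that of $r$, the strings thus draw a fan from one end of the lid. In the pocket of $r$ they draw the triangle $arb$, a fan from $a$, and a fan from $r$. The second fact applies to each pocket. All lids except $ab$ belong to $G$. The face of the triangle $arb$ has corners at $a$, at $b$, and at one more vertex. It merges with the outside of the hull, and only the third corner survives. The boundary of the merged face is part of the string from $r$ to itself.
\end{pf}

\subsection{S2}
This step moves the frame until two edges almost align. Write the reflex angle at $v$ as $\pi+\b_v$, and call $\b_v$ the {\em bend\/} at $v$. The corners $\a$ and bends $\b$ are the {\em small angles}. They lie in $(0,\pi)$, and there are fewer than $6n$ of them. We measure progress by
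\[
\Psi=\sum\ln\a-\sum\ln\b .
\]
The following lemma, proved in Section~\ref{sec:frame}, is the heart of the algorithm.

\begin{lemma}\label{lem:step}
A frame with rational coordinates has a motion, over a time interval $[0,T]$ and with one edge of $Q$ held still, with these properties.
\begin{enumerate}
\item Edge lengths are constant, and no distance between two points of the frame decreases.
\item Corners do not decrease, bends do not increase, and no small angle changes by more than $1/(10n)$ of its value.
\item $\Psi$ increases by at least $1/(120n)$.
\item The edge directions of $Q$ and the vertex coordinates extend holomorphically to $|t|\le2T$. There the directions change by at most $1$, and the coordinates by at most twice the perimeter of $Q$.
\item $T$, and the Taylor coefficients of orders $1,\ldots,D$ of these functions, are rational. They can be computed in time polynomial in $D$ and the bit size of the frame.
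\end{enumerate}
\end{lemma}

Let $\d=\d_j$. An {\em advance\/} performs this motion and then jumps to a rounding of the final position, with error at most $\d^3$ and with $O(\log(1/\d))$ bits per coordinate. By Cauchy's estimate, $O(\log(1/\d))$ Taylor coefficients suffice to compute it. Step S2 repeats advances until some bend is at most $\d$. The test may be approximate: we stop only if some bend is at most $\d$, and continue only if all bends are at least $\d/2$.

\begin{lemma}\label{lem:phase}
Step S2 makes $O(n^2\log(1/\d))$ advances, whose jumps have total size at most $\d^2$. Throughout, $G$ is a frame with the same reflex angles and with clearance at least $\frac12\rho_j\Lam^{-3}$.
\end{lemma}
\begin{pf}
By H2, $G$ starts with clearance at least $\rho_j\Lam^{-3}$ and small angles at least $\rho_j\Lam^{-4}=\Lam^2\d$. Consider the first $1/\d$ advances. Their jumps total at most $\d^2$ and their motions are expansive, which gives the bound on clearance. Edges have length at least $1/\Lam$, so a jump changes an angle by at most $8\Lam\d^3$. Hence corners stay above $\d$, and the stopping rule keeps bends above $\d/4$.

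A jump therefore changes $\Psi$ by $O(n\Lam\d^2)$, and each advance gains at least $1/(240n)$. But $\Psi$ stays in an interval of length $6n\ln(4\pi/\d)$. So the step ends after $O(n^2\log(1/\d))$ advances, which is fewer than $1/\d$.
\end{pf}

\subsection{S3}
This step jumps past the alignment. Let $\rho=\rho_{j+1}$, and let the reflex angle with $\b_v\le\d_j$ lie between the edges $uv$ and $vw$. Then $v$ is within $\Lam\d_j\le\rho/16$ of an interior point of the segment $uw$. Push $v$ perpendicularly across $uw$, to distance $\rho/2$ on the other side. Then restore H2 by Lemma~\ref{lem:generic}, moving each vertex by at most $\rho/16$. Together these form a jump of size at most $\rho$ that reverses the orientation of $(u,v,w)$.

For the analysis, let the vertices travel linearly through this jump. The clearance of $G$ was at least $\Lam\rho/2\ge800\rho$, so $G$ remains a plane graph.

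Suppose some vertex of $Q$ changes from convex to reflex or conversely. At some instant it was straight, so it ends within $2\rho$ of the segment joining its neighbors. We jump one such vertex to the nearest point of that segment and freeze it. This does not affect H2.

Many angles may have passed through $\pi$ in the jump, but we need not track them, because S1 rebuilds the frame. The next lemma shows that there is always progress.

\begin{lemma}\label{lem:strings}
If S3 freezes no vertex, then the vertex sequence of each new string is a subsequence of the old one. For at least one string it is a proper subsequence.
\end{lemma}
\begin{pf}
During S2 all reflex angles stay reflex. So the strings stay locally shortest, and are still the shortest paths in their classes when S3 begins.

Cut the linear travel at the finitely many instants when three vertices are collinear. Between two such instants the shortest path in a class keeps the same vertex sequence, and by continuity that sequence is also shortest at both instants. So the path deforms with each point moving no faster than the fastest vertex. The old and new strings can thus be traversed together, monotonically, at distance at most $\rho$.

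A vertex $x$ of the new string is then matched with a point of the old string within $2\rho$ of the old position of $x$. By the bound on clearance, that point lies on an edge ending at $x$. This assigns to $x$ an occurrence of $x$ in the old sequence. Edges are longer than $4\rho$ and consecutive vertices are distinct, so the assigned occurrences increase strictly.

Finally, $u,v,w$ are not consecutive on $Q$, or a vertex would have been frozen. By Lemma~\ref{lem:frame} they are consecutive on a string. After the jump the angle on the free side of that string at $v$ is less than $\pi$, so its old sequence is no longer shortest.
\end{pf}

The sizes of all jumps sum to at most $\rho_0/16+\sum_j(\d_j^2+3\rho_{j+1})\le\eta$. Thus H1 and H2 are maintained. It remains to prove Lemma~\ref{lem:step}.

\subsection{Moving a Frame}\label{sec:frame}
\subsubsection{A Circulation}
Define a weighted directed graph on the vertices of a frame. Each vertex $u$ has an arc to each corner of the face containing its reflex angle. If this is the unbounded face, with corner $c^*$, put $w(u,c^*)=1$. Otherwise let the corners be $c_1,c_2,c_3$. Let $w(u,c_1)$ be twice the area of $\triangle uc_2c_3$, and similarly for $c_2$ and $c_3$. A polygon lies in the convex hull of its corners, so these weights are proportional to the barycentric coordinates of $u$:
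\begin{equation}\label{eq:bary}
\sum_iw(u,c_i)(c_i-u)=0 .
\end{equation}

The small angles of a bounded face sum to $\pi$. For two of its edges $e,e'$, let $s(e,e')\in(0,\pi)$ be the sum of the small angles passed in going counterclockwise from $e$ to $e'$.

\begin{lemma}\label{lem:sines}
Each weight in a bounded face is a nonempty sum of terms $|e||e'|\sin s(e,e')$, over a set of pairs that depends only on the combinatorics of the face. In particular it is positive.
\end{lemma}
\begin{pf}
Orient the edges counterclockwise. The boundary turns by $\pi-\a$ at a corner and by $-\b$ at a bend. If $k$ corners lie between $e$ and $e'$, then $\det(e,e')=(-1)^{k+1}|e||e'|\sin s(e,e')$. Let $u$ lie on the side from $c_1$ to $c_2$. Its three weights are the absolute values of
\[
\det(u-c_1,c_2-u),\qquad\det(c_2-u,c_3-c_2),\qquad\det(c_1-c_3,u-c_1).
\]
Expand each vector as a sum of consecutive edges. All terms of the first determinant have $k=0$, and all terms of the other two have $k=1$. So nothing cancels.
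\end{pf}

Every vertex has a directed path to $c^*$. To see this, take an extreme point of the set of vertices it can reach. By (\ref{eq:bary}), that point cannot have its reflex angle in a bounded face.

Let $y_u$ be the sum, over all spanning trees directed toward $u$, of the product of the weights of their arcs. Then $y_u\ge0$ and $y_{c^*}>0$. By the matrix-tree and Markov chain tree theorems~\cite{Tutte,AT}, $y_u$ is a principal minor of the weighted Laplacian, and
\[
f(u,c)=y_u\,w(u,c)
\]
is a {\em circulation\/}: inflow equals outflow at every vertex. We prescribe the rates
\begin{equation}\label{eq:rates}
\dot\b_u=-\sum_cf(u,c),\qquad
\dot\a_{F,c}=\sum_{u\text{ reflex in }F}f(u,c),
\end{equation}
where $\a_{F,c}$ is the corner of face $F$ at $c$. For a nonconvex quadrilateral this is the motion of~\cite{BDD} that opens all four joints.

We check that these rates come from a velocity field. We wish to give each edge an infinitesimal rigid motion, so that the two edges of an angle $\varphi$ at a point $p$ differ by a rotation about $p$ at rate $\dot\varphi$. By planarity this is possible if the rotations cancel around each vertex and each bounded face. Around a vertex they cancel because $f$ is a circulation. Around a bounded face we have $\sum\dot\varphi=0$ by (\ref{eq:rates}) and $\sum\dot\varphi\,p=0$ by (\ref{eq:bary}), which is what is required.

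Hold one edge of $Q$ still. We obtain a differential equation $\dot p=V(p)$ for the vertex coordinates that preserves all edge lengths. The components of $V$, and the angular velocities of the edges, are integer polynomials of degree $O(n)$ in the coordinates.

\subsubsection{Expansion}
The next lemma is Streinu's theorem~\cite{St}. The circulation gives a short proof.

\begin{lemma}\label{lem:expand}
Under $V$, no distance between two points of the frame decreases.
\end{lemma}
\begin{pf}
By continuity in the frame and in the two points, we may assume that the segment joining them contains no vertex. The edges cut it into chords of faces, and its rate of expansion is the sum of theirs. So let $ab$ be a chord of a face $F$.

The chord cuts off from $F$ a bounded polygon $S$ with exactly three corners, $a$, $b$, and one corner $c$ of $F$. This is because every polygon has at least three corners, while $F$ has three if bounded and one if not. Thus $S\subset\triangle acb$. Let $h$ be the signed distance from the line $ab$, with $h(c)>0$. Opening an angle of $S$ at $p$ at unit rate lengthens $ab$ at rate $h(p)$. So $ab$ expands at rate
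\[
\sum_{u\text{ reflex in }F}f(u,c)h(c)\;-\sum_{u\text{ reflex in }S}\;\sum_{c'}f(u,c')h(u).
\]
Vertices $u$ outside $S$ contribute nonnegative terms. Let $u$ be in $S$. If $F$ is unbounded, $u$ contributes $f(u,c)(h(c)-h(u))\ge0$.

If $F$ has corners $c,c_2,c_3$, then by (\ref{eq:bary}) the contribution of $u$ is
\[
-f(u,c_2)h(c_2)-f(u,c_3)h(c_3)=-\big(f(u,c_2)+f(u,c_3)\big)h(z),
\]
where $z$ is the point at which the ray from $c$ through $u$ meets $c_2c_3$. Since $u\in\triangle acb$, this ray crosses the chord $ab$. The chord lies in $\triangle cc_2c_3$, so the crossing comes no later than $z$. Hence $h(z)\le0$.
\end{pf}

\subsubsection{Determination of $T$}
We now prove Lemma~\ref{lem:step}. Let $x$ be the vector of small angles, with initial value $x^0$. The edge lengths are constant, so Lemma~\ref{lem:sines} turns (\ref{eq:rates}) into an equation $\dot x=\Phi(x)$, with $\Phi$ entire. Put $\e=1/(10n)$. Let $\Omega$ be the set of {\em complex\/} vectors $x$ such that
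\[
|x_k-x_k^0|\le\e x_k^0\quad\text{for all }k,
\]
and the small angles of each bounded face sum to $\pi$. The equation preserves these sums.

Let $s=s(e,e')$. Both $s$ and $\pi-s$ are sums of small angles, so on $\Omega$
\[
|s-s^0|\le\e\min(s^0,\pi-s^0)\le\tfrac\pi2\e\sin s^0 .
\]
Hence $|\sin s-\sin s^0|\le2\e\sin s^0$. A sum of terms that are initially positive has relative change no larger than the largest relative change of a term. So each weight has relative change at most $2\e$. Each component of $\Phi$ is, up to sign, a possibly empty sum of products of at most $n$ weights, and $(1+2\e)^n-1<\frac14$. Therefore
\begin{equation}\label{eq:stable}
|\Phi_k(x)-\Phi_k(x^0)|\le\tfrac14|\Phi_k(x^0)|\qquad\text{on }\Omega .
\end{equation}
This bound does not depend on the edge lengths or on how thin the faces are.

Let $M=\max_k|\Phi_k(x^0)|/x^0_k$, which is positive because $y_{c^*}>0$, and let $R=\e/(2M)$. Along any ray from $0$ in the complex $t$-plane, (\ref{eq:stable}) gives $|x_k(t)-x_k^0|\le\frac54M|t|x_k^0$ as long as $x(t)\in\Omega$. So the solution stays in $\Omega$, and is holomorphic, for $|t|\le R$. Choose a rational $T\in[R/4,R/2]$; a rough approximation of $M$ suffices for this.

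By Lemma~\ref{lem:expand}, the real solution of $\dot p=V(p)$ remains a frame as long as its small angles are positive. By uniqueness these angles equal $x(t)$, so it remains a frame on $[0,T]$. This gives properties 1 and 2.

By (\ref{eq:stable}), the angle that attains $M$ changes by at least $\frac34MT\ge\frac3{32}\e$ of its value. Its logarithm changes by at least $\e/12$, and no term of $\Psi$ decreases. This gives property 3.

The small angles at a vertex sum to $\pi$, so on $|t|\le R$ each angle of $Q$ changes by at most $\e\pi$. Each direction then changes by at most $n\e\pi<1$, and its sine and cosine by at most $2$. This gives property 4.

For property 5, write $p(t)=\sum p_kt^k$. Then $(k+1)p_{k+1}$ is the coefficient of $t^k$ in $V(p_0+\cdots+p_kt^k)$. It is found by arithmetic on truncated series, with the minors $y_u$ evaluated by a division-free determinant algorithm~\cite{Ber}. Each component of $k!\,p_k$ is an integer polynomial in $p_0$ of degree $O(nk)$, whose coefficients have total absolute value $2^{O(nk\log(nk))}$. So all numbers involved have polynomially many bits. The directions are obtained by integrating the angular velocities termwise. This completes the proof of Lemma~\ref{lem:step}.

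\subsection{Complexity of the Circulation Algorithm}
There are fewer than $n$ freezings. Between two of them, the strings begin with at most $3n^2$ vertices in all, and by Lemma~\ref{lem:strings} they lose at least one in each phase. So the algorithm stops, with $Q$ convex, after $O(n^3)$ phases. It follows that $\log(1/\d_j)=O(n^3L)$ in every phase. By Lemma~\ref{lem:phase} there are $O(n^8L)$ advances, each computed in polynomial time.

Lemma~\ref{lem:exact} in the Appendix converts the sketch into an exact motion, with $O(1)$ moves of degree $O(L)$ for each advance. We have proved our main result.

\begin{theorem}\label{thm:closed}
A simple polygon with $n$ vertices and $B$-bit coordinates can be convexified in the plane by $O(n^8L)$ moves of degree $O(L)$, where $L=B+\log n$. The moves can be computed deterministically in time polynomial in $n$ and $B$.
\end{theorem}

\section{Straightening an Open Chain}\label{sec:open}
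Close the chain with a return path that runs along one side of it at distance $2^{-O(L)}$. This gives a simple polygon with $O(n)$ vertices and, after scaling, $O(L)$-bit coordinates. Run the Circulation Algorithm on it, and keep only the directions of the original links. No hinge is needed. By Lemma~\ref{lem:exact}, these directions move the chain to a convex arc.

One more linear move scales all the turning angles to zero. Cauchy's arm lemma~\cite{DO} states that reducing the turning angles of a convex arc, without changing their sign, cannot bring its ends closer together. Applied to every subarc, it shows that the chain stays simple.

\begin{theorem}\label{thm:open}
A simple open chain with $n$ vertices and $B$-bit coordinates can be straightened in the plane by $O(n^8L)$ moves of degree $O(L)$. The moves can be computed deterministically in time polynomial in $n$ and $B$.
\end{theorem}

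By Theorem~\ref{thm:degree}, the degree cannot be replaced by a constant.

\section{Open problems}\label{sec:problems}
\begin{enumerate}
\item Our exponents are large, mainly because the working precision grows in every phase. How far can they be reduced?
\item Does degree $o(B)$ allow polynomially many moves?
\item The sketch is expansive except at its jumps, so the final motion is expansive only up to a small error. Can an exactly expansive motion be computed in polynomial time?
\item Is there a bound polynomial in $n$ alone on the number of moves, if all joints may turn and each vertex follows an algebraic curve of bounded degree?
\end{enumerate}

\appendix
\section{Appendix}
\subsection{General Position}
This lemma is used in Steps S0 and S3.

\begin{lemma}\label{lem:generic}
For $\rho=\rho_j$, condition H2 can be established in polynomial time by moving each active vertex at most $\rho/16$, onto the grid of spacing $g=\rho/\Lam$.
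\end{lemma}
\begin{pf}
Place the vertices one at a time. For the next vertex, consider an $n^2\times n^2$ block of grid points around it. These are all within $\rho/16$, because $\Lam\ge100n^2$. The vertices already placed span fewer than $n^2/2$ lines, and each line passes within $g/2$ of at most $2n^2$ points of the block. So some point is at distance at least $g/2$ from all the lines, and we choose it.

By H1, all distances between vertices lie in $[1/\Lam,\Lam/2]$. Every triangle therefore has area at least $g/(4\Lam)$, and all its heights are at least $g/\Lam^2=\rho\Lam^{-3}$.
\end{pf}

\subsection{Exact Link Lengths}
Below, exponents written $O(1)$ are independent of $K$. We fix $K$ large compared with all of them.

\begin{lemma}\label{lem:exact}
From the sketch one can compute in polynomial time a motion of $P$ to a strictly convex polygon. It has $O(1)$ moves for each advance and $O(1)$ further moves, all of degree $O(L)$. The computed directions also move any open subchain of $P$, without a hinge, to a convex arc.
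\end{lemma}
\begin{pf}
{\em Directions.} Each link of $P$ lies along an edge of the active polygon. By property 4 of Lemma~\ref{lem:step}, its direction during an advance is within $\eta$ of a polynomial in $t/T$ of degree $O(L)$, with $O(L)$-bit coefficients. Join these polynomials to each other, to the input directions, and to approximations of the final directions, by linear moves. Jumps change directions by $O(\Lam\eta)$ in total. So at every time the prescribed directions are within $O(\Lam\eta)$ of those of some polygon $Q$ of the sketch. An open subchain with these directions and the true lengths is within $\Lam^{O(1)}\eta$ of a translate of the corresponding part of $Q$. By the clearance of $Q$, it is simple.

{\em The hinge.} Let $Q^*$ be the final, convex polygon of the sketch. Call its three vertices with the largest turning angles the {\em anchors}. By clearance, adjacent links always make an angle of at least $\Lam^{-2}$. So no turning angle of $Q^*$ exceeds $\pi-\Lam^{-2}$. They sum to $2\pi$, so each anchor turns by at least $\Lam^{-3}$.

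Take an anchor as the hinge. In $Q^*$, the distance between its two neighbors falls short of the sum of its two link lengths by at least $\Lam^{-O(1)}$. By H1, the same holds at all earlier times. Thus the triangle formed by the hinge and its neighbors has area at least $\Lam^{-O(1)}$ throughout the sketch, and never changes orientation. Near such a triangle, the apex is a $\Lam^{O(1)}$-Lipschitz function of the base vertices and the two lengths. So the hinge can always be placed, and the closed chain stays within $\Lam^{O(1)}\eta$ of a translate of $Q$. It is therefore simple. At time zero it equals $P$.

{\em The last move.} Frozen vertices may now be slightly reflex. Cut $Q^*$ at the anchors into three arcs. Give their links the true lengths, and add $\sqrt\eta$ to every turning angle interior to an arc. The triangle of anchors has sides at least $1/\Lam$ and angles at most $\pi-\Lam^{-3}$, so its area is at least $\Lam^{-O(1)}$. The three new arcs can therefore be rejoined rigidly into a polygon $Q'$ within $\Lam^{O(1)}\sqrt\eta$ of $Q^*$.

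All turning angles of $Q'$ are at least $\sqrt\eta$, and they sum to $2\pi$. So $Q'$ is convex, and every triangle of its vertices has area at least $\Lam^{-O(1)}\sqrt\eta$. Move the directions linearly to rational values within $\eta$ of those of $Q'$. During this move the chain stays within $\Lam^{O(1)}\sqrt\eta$ of a translate of $Q^*$, so it stays simple. It ends within $\Lam^{O(1)}\eta$ of a translate of $Q'$, so every triple of its vertices is oriented as in $Q'$. It is then a strictly convex polygon, or a convex arc in the open case.
\end{pf}

\end{document}
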